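\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title[Stability conditions on the deformed conifold]{Stability conditions on the deformed conifold and the mirror Atiyah flop: a direct proof}
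\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fan, Hong, Lau and Yau that the derived Fukaya category of the deformed conifold carries a geometric stability condition, and that the mirror Atiyah flop takes it to another one. The proof uses neither mirror symmetry nor a classification of quiver representations. It also supplies Lagrangian representatives for two stable objects which the original argument left as formal cones.
\end{abstract}

\maketitle

\section{Introduction}

The Atiyah flop exchanges the two small resolutions of a threefold node. It leaves the derived category unchanged \cite{Bri02}, and is recorded instead by a wall in the space of stability conditions \cite{Toda}. Mirror symmetry predicts the same picture for the Fukaya category of the smoothing.

The smoothing in question is the deformed conifold
\[
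X=X_{a,b}=\{u_1v_1=z-a,\ u_2v_2=z-b\}\subset\C^4\times\C^\times ,
\]
where $a,b\in\C^\times$ are distinct. It carries the symplectic form $\omega$ induced from $\C^5$ and the holomorphic volume form\footnote{Theorem 1.3 of \cite{FHLY} prints $dz\wedge du_1\wedge du_2$, which vanishes along $u_1u_2=0$. The Lagrangians used in its proof are special for the logarithmic form, as in \cite{CPU}.}
\[
\Omega=d\log z\wedge d\log u_1\wedge d\log u_2 .
\]
Suppose that $|a|\ne|b|$. Then $X$ contains special Lagrangian spheres $S_k$, $k\in\Z$, lying over the logarithmic spirals from $a$ to $b$. It also contains a special Lagrangian torus $T_r$ over each circle $|z|=r$ separating $a$ from $b$. When the circle reaches $a$ or $b$, the torus degenerates to a nodal fiber $N_a$ or $N_b$. Let $\cF$ be the Fukaya subcategory generated by $S_0$ and $S_1$.

Fan, Hong, Lau and Yau \cite{FHLY} realized the mirror of the flop as a symplectomorphism $f:X\to X^\dagger=X_{b,a}$. It gives an operation $L\mapsto L^\dagger$ on these Lagrangians, the A-flop. They call a stability condition $(Z,\cS)$ \emph{geometric} for a holomorphic volume form if $Z$ is the period and the collection $\cS$ of stable objects consists of graded special Lagrangians. We reprove their main result on stability in the following form.

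\begin{thm}[cf.\ {\cite[Theorem 1.3]{FHLY}}]\label{thm:main}
Let $|a|\neq|b|$.
\begin{enumerate}
\item There is a stability condition $(Z,\cS)$ on $D^b\cF$ which is geometric for $\Omega$. Fix any $r$ strictly between $|a|$ and $|b|$. Up to shift and isomorphism, the stable objects are exactly the spheres $S_k$, the nodal fibers $N_a,N_b$, and the torus $T_r$ with a flat line bundle of holonomy $\rho\in\C^\times$ around $z=0$. Their phases are their phases as special Lagrangians.
\item The flop $(Z^\dagger,\cS^\dagger)$, given by $\cS^\dagger=\{L^\dagger:L\in\cS\}$ and $Z^\dagger(L^\dagger)=Z(L)$, is a stability condition on the same category. It is geometric for $f^*\Omega_{X^\dagger}$.
\end{enumerate}
\end{thm}

The notation of \cite{FHLY} is $a=-q$, $b=-1$, with $q\ne1$ a K\"ahler parameter. Rescaling and exchanging the two conics puts $X^\dagger$ in the form $\{u_1v_1=z+1,\ u_2v_2=z+1/q\}$ used there. For complex $q$ one may have $|a|=|b|$; this easier case is Remark \ref{rem:wall}.

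The proof in \cite{FHLY} starts from the $A_\infty$-algebra of $S_0\oplus S_1$ computed by Chan--Pomerleano--Ueda \cite{CPU}. It applies the noncommutative mirror functor of \cite{CHL}, and shows with the help of Van den Bergh's theorem \cite{VdB} that this functor is an equivalence. It then matches the images of the special Lagrangians with the Nagao--Nakajima list of stable modules \cite{NN}. Two modules on the list are matched only with cones, which are expected there to be the nodal fibers. Keating--Smith \cite{KS} and Fan \cite{Fan} also reach stability conditions on Fukaya categories through mirror symmetry. Kapota--Solomon \cite{KaS} propose a general construction on the symplectic side, which in dimension three is conditional on their conjectures.

We omit all of the steps just listed, and in particular we neither use nor reprove the mirror equivalence \cite[Theorem 1.4]{FHLY}. Apart from the degrees of intersections, the only Floer-theoretic fact about $X$ that we need is the following.

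\begin{thm}[see Theorem \ref{thm:cones}]
For every $k$, the space $\Hom(S_k,S_{k+1})$ is two-dimensional. The cones of its nonzero elements are exactly the objects $N_a$, $N_b$ and $(T_r,\rho)$.
\end{thm}

For the tori this is the count of two triangles in \cite[\S5.1]{FHLY}, and we follow that idea. We prove the count in full and extend it to the nodal fibers. The Floer cohomology of these fibers was studied in \cite{CPU}; see also \cite{AS}.

The rest is elementary. Each pair $S_{k+1},S_k[1]$ generates a heart, and these hearts belong to one stability condition. They account for every phase except that of the tori. A further stable object $E$ of that phase would make $\dim\Hom(S_k,E)$ positive and strictly decreasing in $k$, which is absurd. Moving through a sequence of hearts in this way is the mutation method of \cite{ACCERV}, used also in \cite{BS}. The dimension drop is the classical determinant argument for pencils of matrices, and the resulting pattern of stable objects is that of $\bP^1$ \cite{Okada}.

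\section{Review on hearts and stability conditions}

Let $\cD$ be a $\C$-linear triangulated category with finite-dimensional morphism spaces. For a stability condition with central charge $Z$, write $\cP(I)$ for the extension closure of the semistable objects with phase in $I$. We use three facts from \cite[\S\S2--5]{Bri07}.
\begin{enumerate}
\item[(B1)] Let $\cA$ be a finite-length heart of a bounded t-structure. Suppose that $Z:K(\cD)\to\C$ sends its simple objects into the half-plane of phases $(\psi,\psi+1]$. Then there is a unique stability condition with central charge $Z$ and $\cP(\psi,\psi+1]=\cA$. An object of $\cA$ is stable if and only if its proper nonzero subobjects have smaller phase.
\item[(B2)] Every $\cP(\psi,\psi+1]$ is a heart, and two nested hearts are equal.
\item[(B3)] A nonzero map between stable objects of equal phase is an isomorphism.
\end{enumerate}
The next lemma is well known \cite{AlN,KY}.

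\begin{lemma}\label{lem:heart}
Suppose that $E_0,E_1$ generate $\cD$, that $\Hom^{<0}(E_i,E_j)=0$, and that $\dim\Hom^0(E_i,E_j)=\delta_{ij}$. Then their extension closure is a finite-length heart with simple objects $E_0,E_1$.
\end{lemma}

\begin{proof}
Every object has a filtration whose factors are shifts of the $E_i$. Suppose that a factor $E_i[n]$ is followed by $E_j[m]$ with $m>n$. Their extension class lies in $\Hom^{n+1-m}(E_j,E_i)$, so it is zero or an isomorphism. The two factors can accordingly be exchanged or both deleted. After finitely many steps the shifts are non-increasing, and so the extension closure is a heart by \cite[Lemma 3.2]{Bri07}. A nonzero subobject of $E_i$ contains some $E_j$, and the resulting nonzero map $E_j\to E_i$ is an isomorphism. Hence $E_i$ is simple.
\end{proof}

\section{Review on the deformed conifold}

\subsection{Special Lagrangians}

The torus $T^2$ acts on $X$, its $j$-th circle by $(u_j,v_j)\mapsto(tu_j,t^{-1}v_j)$. The moment map $\mu$ has components $\frac12(|u_j|^2-|v_j|^2)$. Put $K=\mu^{-1}(0)$. Then $z$ identifies $K/T^2$ with $\C^\times$. The orbits in $K$ are free, except for the two \emph{critical circles} over $a$ and $b$.

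The part $L_\gamma$ of $K$ over a curve $\gamma$ is Lagrangian. Suppose that $\gamma$ ends at $a$, leaving it in the direction $e^{\ii\psi}$. Then $L_\gamma$ is smooth along the critical circle, and its tangent space there is the sum of the tangent line of the circle and the plane
\begin{equation}\label{eq:plane}
\{(u_1,v_1)=e^{\ii\psi/2}(\zeta,\bar\zeta):\zeta\in\C\}.
\end{equation}
The same holds at $b$.

Put $w=\log z$ and $\theta_j=\arg u_j$, and orient the orbits by $d\theta_2\wedge d\theta_1$. On $L_\gamma$ we have $\Omega=dw\wedge d\theta_2\wedge d\theta_1$. So if $\gamma$ is straight in the $w$-plane with direction $e^{\ii\pi\phi}$, then $L_\gamma$ is special of phase $\phi$, and its period is $4\pi^2\int_\gamma dw$.

Nothing below depends on which conic degenerates at the inner point, so we assume $|a|<|b|$. Choose logarithms $\alpha,\beta$ of $a,b$. We consider the following graded special Lagrangians.
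\begin{itemize}
\item The sphere $S_k$ lies over the segment $\gamma_k$ from $\alpha$ to $\beta+2\pi\ii k$. Its phase $\phi_k=\frac1\pi\arg(\beta-\alpha+2\pi\ii k)$ increases with $k$ and tends to $\pm\frac12$ as $k\to\pm\infty$.
\item The torus $T_r$ lies over $|z|=r$, where $|a|<r<|b|$. Its phase is $\frac12$.
\item The nodal fibers $N_a,N_b$ lie over the segments $[\alpha,\alpha+2\pi\ii]$ and $[\beta,\beta+2\pi\ii]$, and have phase $\frac12$. Each is an immersed $S^1\times S^2$. Its two branches along the critical circle correspond to the \emph{lower} and \emph{upper} ends of the segment.
\end{itemize}
We give each of them a spin structure which, on a free orbit, bounds along both circle factors. This is what the unique spin structure of $S_k$ does. We write $(T_r,\rho)$ for the torus with the flat line bundle that is trivial on orbits and has holonomy $\rho\in\C^\times$ around $z=0$.

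Fix $r$. Subtract from the standard primitive of $\omega$ the multiple of $d\arg z$ which makes $T_r$ exact. The primitive vanishes on the orbits in $K$, so the spheres and the nodal fibers are exact as well. Holomorphic discs obey the maximum principle for the coordinates and for $1/z$. We can therefore work over $\C$ in the graded exact Fukaya category \cite{Seidel}. Put
\[
\cN=\{N_a,N_b\}\cup\{(T_r,\rho):\rho\in\C^\times\},
\]
and let $D^b\cF$ be the triangulated subcategory generated by $S_0,S_1$. Since spheres are exact for every primitive, $D^b\cF$ does not depend on $r$.

\subsection{The Morse--Bott model}

As in \cite{FHLY}, we compute in the Morse--Bott model of the Fukaya category. See \cite{FOOO,Sch} for clean intersections, \cite{She,AD} for the description by discs and gradient lines, and \cite{AJ,Fuk} for immersed objects. We recall what is used.

Let $L,L'$ be special of phases $\phi,\phi'$ and meet cleanly. Then $CF(L,L')$ is the sum of the Morse complexes of the components $C$ of $L\times_XL'$. Each is twisted by a rank one local system which compares the spin structures and flat bundles of $L$ and $L'$. It is shifted up by
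\begin{equation}\label{eq:index}
\deg C=\frac{\vartheta_1+\dots+\vartheta_m}{\pi}+\phi-\phi' ,
\end{equation}
where $\vartheta_j\in(0,\pi)$ are the nonzero K\"ahler angles from $TL$ to $TL'$. We use perfect Morse functions. When the local system is trivial, $\one_C$ denotes the generator of lowest degree.

The operations $m_k$ count holomorphic polygons, joined into trees by gradient lines and weighted by signs and holonomies. An input $\one_C$ imposes no constraint on the corresponding corner. The coefficient of an output $\one_C$ counts the polygons whose output point is a fixed generic point of $C$. Regular moduli spaces need no perturbation. Triangles with corners on $C_1,C_2,C_3$, all read as inputs, have expected dimension $3-\sum\deg C_j$.

We write inputs from right to left. Formula \eqref{eq:index} is the grading convention of \cite{Joyce}, in which morphisms of degree zero go from smaller to larger phase. The boundary conditions of a polygon then occur in clockwise order. This is the opposite of the category in \cite{Seidel}; the same effect is obtained in \cite{FHLY} by conjugating $z$.

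\section{The Fukaya category of the deformed conifold}

The aim of this section is the following statement.

\begin{thm}\label{thm:cones}
For each $k$ we have $\dim\Hom(S_k,S_{k+1})=2$. There is a bijection $[e]\mapsto N$ from $\bP\Hom(S_k,S_{k+1})$ to $\cN$, with exact triangles
\[
S_k\stackrel{e}{\longrightarrow}S_{k+1}\longrightarrow N\longrightarrow S_k[1].
\]
\end{thm}

Throughout the section $U=S_k$, $V=S_{k+1}$ and $N\in\cN$.

\subsection{Floer cohomology}

On a holomorphic polygon in $X$ the function $w$ has a single-valued branch. If the boundary involves at most two of $U,V,N$, as for a disc or a strip, then $w$ maps it into two lines. Two lines enclose no bounded region, so $w$ is constant. The boundary then lies in a single orbit, so the polygon has zero area and is constant. In particular the nodal fibers bound no teardrops and are unobstructed, and all Floer differentials are Morse differentials.

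Away from the diagonal, each component $C$ of an intersection $L_\gamma\times_XL_{\gamma'}$ of our Lagrangians is an orbit. Turning $\gamma$ into $\gamma'$ about the intersection point gives, near $C$, an equivariant isotopy which fixes $C$ and matches the spin structures. The flat bundles are trivial on orbits. Hence the local systems are trivial and $m_1=0$.

At a free orbit there is one nonzero K\"ahler angle, namely the counterclockwise angle $\vartheta\in(0,\pi)$ from the line $\gamma$ to the line $\gamma'$. At a critical circle, let $\vartheta\in(0,2\pi)$ be the counterclockwise angle from the ray $\gamma$ to the ray $\gamma'$. By \eqref{eq:plane} there are two nonzero K\"ahler angles, both equal to $\vartheta/2$. In either case
\begin{equation}\label{eq:deg}
\deg C=\vartheta/\pi+\phi-\phi' .
\end{equation}

The spheres $U$ and $V$ meet only in the two critical circles. Let $S$ be either sphere and $\phi$ its phase. It meets $T_r$ in one free orbit, and $N_a$ in one circle for each branch. With $\delta=\phi_{k+1}-\phi_k$, formula \eqref{eq:deg} gives the following table.
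\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
(L,L')&\text{component}&\vartheta/\pi&\deg C\\ \hline
(U,V)&\text{over $a$ or $b$}&\delta&0\\
(V,U)&\text{over $a$ or $b$}&2-\delta&2\\
(S,T_r)&\text{free orbit}&\frac12-\phi&0\\
(T_r,S)&\text{free orbit}&\frac12+\phi&1\\
(S,N_a)&\text{lower, upper}&\frac12-\phi,\ \frac32-\phi&0,\ 1\\
(N_a,S)&\text{upper, lower}&\frac12+\phi,\ \frac32+\phi&1,\ 2\\
(N_a,N_a)&\text{off the diagonal}&1&1
\end{array}
\]
For $N_b$, exchange ``lower'' and ``upper''. We have proved the following.

\begin{lemma}\label{lem:degrees}
\begin{enumerate}
\item $\Hom^*(S,S)=H^*(S^3)$. The space $\Hom^*(U,V)$ lies in degrees $0,1$, and $\Hom^*(V,U)$ lies in degrees $2,3$. A basis of $\Hom^0(U,V)$ is given by the classes $e_a,e_b$ of the two critical circles.
\item $CF(S,N)$ starts in degree $0$ with a single generator $x_S$, and $CF(N,S)$ starts in degree $1$ with a single generator $y_S$. The space $CF^0(N,N)$ is spanned by $\one_N$.
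\end{enumerate}
\end{lemma}

By (1), the objects $V$ and $U[1]$ satisfy the hypotheses of Lemma \ref{lem:heart} in the subcategory that they generate.

\subsection{Holomorphic triangles}

Consider a nonconstant holomorphic triangle with edges on $U,V,N$. The function $w$ is nonconstant and sends the three edges into three lines. By the argument principle it is the Riemann map onto the Euclidean triangle $\Delta$ that they bound.

The lifts of $\gamma_k$ and $\gamma_{k+1}$ share an endpoint, over $a$ or over $b$. So up to translation by $2\pi\ii\Z$, the triangle $\Delta$ is one of the triangles $\Delta_a,\Delta_b$ of Figure \ref{fig:triangles}. Both have their edges $U,V,N$ in clockwise order. For $N=N_a$ only $\Delta_b$ occurs, and its vertical edge is the whole segment $[\alpha,\alpha+2\pi\ii]$. Likewise for $N=N_b$ only $\Delta_a$ occurs.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=1.15]
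\fill[gray!25] (0,0)--(2.5,0)--(2.5,1)--cycle;
\fill[gray!25] (2.5,1)--(5,2)--(2.5,2)--cycle;
\draw (5,0)--(0,0)--(5,2)--(0,2);
\draw[thick] (2.5,-0.3)--(2.5,2.3) node[above]{$N$};
\foreach \p in {(0,0),(0,2),(5,0),(5,2)} \fill \p circle (1.5pt);
\node[left] at (0,0) {$\alpha$};
\node[left] at (0,2) {$\alpha+2\pi\ii$};
\node[right] at (5,0) {$\beta+2\pi\ii k$};
\node[right] at (5,2) {$\beta+2\pi\ii(k+1)$};
\node[below] at (1.2,0) {$U$};
\node[above] at (3.8,2) {$U$};
\node[below] at (3.9,1.5) {$V$};
\node at (1.95,0.33) {$\Delta_a$};
\node at (3.05,1.67) {$\Delta_b$};
\end{tikzpicture}
\end{center}
\caption{The two triangles in the $w$-plane.}\label{fig:triangles}
\end{figure}

\begin{lemma}\label{lem:lift}
The holomorphic triangles over $\Delta$ form one free $T^2$-orbit, and they are regular.
\end{lemma}

\begin{proof}
Choose continuous branches $s_1=\sqrt{z-a}$ and $s_2=\sqrt{z-b}$ on $\Delta$. They vanish only at vertices. A triangle over $\Delta$ has the form
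\[
u_j=t_js_j,\qquad v_j=t_j^{-1}s_j,
\]
with $t_j$ holomorphic and $|t_j|=1$ on the edges. Let $\zeta$ be a half-disc coordinate at a corner of angle $\vartheta<\pi$. There $|s_j|$ is comparable to $1$ or to $|\zeta|^{\vartheta/2\pi}$, so $t_j^{\pm1}=O(|\zeta|^{-1/2})$. After Schwarz reflection the singularities at the corners are removable. Thus $t_j$ is holomorphic on the Riemann sphere, hence constant. Conversely, any constants $t_j\in U(1)$ give a triangle.

The corners have degrees $0,0,1$, so the expected dimension is $2$. For regularity it suffices to show that the linearized operator has a two-dimensional kernel. Let $\xi$ be in the kernel. Then $dw(\xi)/w'$ is a holomorphic vector field on the disc, tangent to the boundary. It vanishes at the three corners, where $w'$ is unbounded, and so it is zero. Hence $\xi=\tau_1\xi_1+\tau_2\xi_2$, where $\xi_1,\xi_2$ generate the circle actions. The functions $\tau_j$ are holomorphic, real on the edges, and $O(|\zeta|^{-1/2})$ at the corners. By reflection they are real constants.
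\end{proof}

\subsection{Fibers as cones}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
Suppose that a nonzero $e\in\Hom(U,V)$ satisfies
\begin{equation}\label{eq:criterion}
m_2(x_V,e)=0,\qquad m_2(e,y_U)=0,\qquad m_3(x_V,e,y_U)\ne0 .
\end{equation}
Write $Q=\Cone(e)$ as a twisted complex. The first two equations say that $x_V$ and $y_U$ are closed morphisms $Q\to N$ and $N\to Q$ of degree zero. The third says that the composite $N\to Q\to N$ is a nonzero multiple of $\one_N$. After rescaling, the composite $Q\to N\to Q$ is therefore a nonzero idempotent. But $Q$ is a non-split extension of two simple objects in the heart of Lemma \ref{lem:heart}, so it is indecomposable. Hence $N\cong Q$. It remains to solve \eqref{eq:criterion} for each $N$.

\emph{The tori.} Let $N=(T_r,\rho)$. By Lemma \ref{lem:lift}, exactly one triangle over $\Delta_a$, and exactly one over $\Delta_b$, has a corner at a given point of $U\cap N$. So $m_2(x_V,e_a)$ and $m_2(x_V,e_b)$ are nonzero multiples of $x_U$. The vertical edges of $\Delta_a$ and $\Delta_b$ are complementary arcs of the circle $|z|=r$. The ratio of the two multiples is therefore $\pm\rho^{\pm1}$, with signs independent of $\rho$. Thus the first equation determines a point $[e]$, and $\rho\mapsto[e]$ is a bijection from $\C^\times$ onto the complement of $[e_a],[e_b]$.

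Write $m_2(e,y_U)=c\,y_V$. Associativity and the first equation give $c\,m_2(x_V,y_V)=0$. The product $m_2(x_V,y_V)$ counts only constant discs, so it is a nonzero multiple of the Poincar\'e dual of the orbit $V\cap N$ in $H^1(T_r)$. This class is nonzero, and so $c=0$.

For the third condition, fix a generic point of $N$. The polygon carrying the output passes through this point, so it is nonconstant and involves all of $U,V,N$. The edges on $N$ of the triangles over $\Delta_a$ and $\Delta_b$ sweep out a dense open subset of $N$ exactly once. So the coefficient of $\one_N$ in $m_3(x_V,e,y_U)$ has a single term. Up to sign and holonomy, it is the coefficient of $e_a$ or of $e_b$ in $e$, and both are nonzero.

\emph{The nodal fibers.} Let $N=N_a$ and $e=e_b$. In a triangle with a corner over $b$, the sphere $V$ meets $N$ at the lower end and $U$ meets $N$ at the upper end. By the table, $x_U,x_V$ are at the lower end and $y_U,y_V$ are at the upper end. Hence no triangle contributes to $m_2(x_V,e_b)\in\C x_U$ or to $m_2(e_b,y_U)\in\C y_V$. The triangles over $\Delta_b$ do have corners $x_V,e_b,y_U$, and their edges again sweep out a dense open subset of $N$ exactly once. So $m_3(x_V,e_b,y_U)=\pm\one_N$. In the same way, $N_b$ satisfies \eqref{eq:criterion} with $e=e_a$.
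\end{proof}

\section{Stability conditions and the A-flop}

\subsection{Construction of the stability condition}

Fix one torus $T\in\cN$. By Theorem \ref{thm:cones} there are triangles $S_k\to S_{k+1}\to T$ for all $k$. So the pairs $(S_k,S_{k+1})$, $(S_{k+1},T)$ and $(S_{k+1},S_{k+2})$ generate the same triangulated category. Consequently \emph{every consecutive pair of spheres generates $D^b\cF$}, and this category contains $\cN$.

By Lemma \ref{lem:heart}, the extension closure
\[
\cA_k=\langle S_{k+1},\,S_k[1]\rangle
\]
is a finite-length heart in $D^b\cF$. In particular $K(D^b\cF)$ is free on $[S_0],[S_1]$. Define $Z$ on these two classes by their periods. The relations $[N]=[S_{k+1}]-[S_k]$ give
\[
Z(S_k)=4\pi^2(\beta-\alpha+2\pi\ii k),\qquad Z(N)=8\pi^3\ii\quad(N\in\cN).
\]
So $Z$ is the period on all of our Lagrangians.

The phases $\phi_{k+1}$ and $\phi_k+1$ lie in $(\phi_k,\phi_k+1]$. By (B1) there is a stability condition $\sigma_k=(Z,\cP_k)$ with $\cP_k(\phi_k,\phi_k+1]=\cA_k$. It has the support property, because $Z$ is injective on $K(D^b\cF)\otimes\R$.

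\begin{prop}\label{prop:stable}
All the $\sigma_k$ are equal to a single stability condition $\sigma$. Each $S_k$ is $\sigma$-stable of phase $\phi_k$, and each $N\in\cN$ is $\sigma$-stable of phase $\frac12$.
\end{prop}

\begin{proof}
We work in $\cA_k$. The simple objects $S_{k+1}$ and $S_k[1]$ are stable. Each $N\in\cN$ is a non-split extension
\[
0\to S_{k+1}\to N\to S_k[1]\to0 .
\]
Its only proper nonzero subobject is $S_{k+1}$, of phase $\phi_{k+1}<\frac12$. So $N$ is stable.

The triangle $S_{k+1}\to S_{k+2}\to T$ shows that $S_{k+2}$ lies in $\cA_k$, with composition factors $S_{k+1},S_{k+1},S_k[1]$. Suppose that a proper subobject contained the factor $S_k[1]$. The quotient would then surject onto $S_{k+1}$, whereas $\Hom(S_{k+2},S_{k+1})=0$ by Lemma \ref{lem:degrees}. So every proper nonzero subobject has phase $\phi_{k+1}<\phi_{k+2}$, and $S_{k+2}$ is stable.

Thus both generators $S_{k+2}$ and $S_{k+1}[1]$ of $\cA_{k+1}$ lie in $\cP_k(\phi_{k+1},\phi_{k+1}+1]$. These two hearts are equal by (B2), and $\sigma_k=\sigma_{k+1}$ by (B1).
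\end{proof}

\subsection{Classification of stable objects}

\begin{prop}\label{prop:classify}
Every $\sigma$-stable object is isomorphic to a shift of some $S_k$ or of some $N\in\cN$.
\end{prop}

\begin{proof}
Let $E$ be stable. After a shift, its phase $\phi$ lies in $(-\frac12,\frac12]$.

Suppose that $\phi<\frac12$, and choose $k$ with $\phi_k<\phi\le\phi_{k+1}$. Then $E\in\cA_k$, so $E$ has a simple subobject. Both simple objects have phase at least $\phi$. By stability $E$ is itself simple, and so $E\cong S_{k+1}$.

Suppose that $\phi=\frac12$. Then $E\in\cA_k$ for every $k$. A simple subobject of $E$ cannot be $S_k[1]$, whose phase exceeds $\frac12$, so it is $S_{k+1}$. Hence the numbers
\[
d_k=\dim\Hom(S_k,E)
\]
are all positive. Assume that $E$ is not isomorphic to a member of $\cN$. Then $\Hom(N,E)=0$ for all $N\in\cN$ by (B3). By Theorem \ref{thm:cones}, the map
\[
e^*:\Hom(S_{k+1},E)\longrightarrow\Hom(S_k,E)
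\]
is injective for \emph{every} nonzero $e\in\Hom(S_k,S_{k+1})\cong\C^2$. If $d_{k+1}=d_k$, then $\det e^*$ is a homogeneous polynomial of positive degree on $\C^2$, and it vanishes at some $e\ne0$. Therefore $d_{k+1}<d_k$ for all $k$, which is impossible.
\end{proof}

Propositions \ref{prop:stable} and \ref{prop:classify} prove Theorem \ref{thm:main}(1). Note that $\sigma$ is determined by $S_0$ and $S_1$, and so does not depend on $r$. Thus every smooth fiber $T_r$ represents stable objects.

\subsection{The flopped stability condition}

The symplectomorphism of \cite[\S4.1]{FHLY} is obtained by lifting a half twist of the $z$-plane and applying Moser's argument. We isolate the properties that matter.

\begin{defn}
A \emph{flop map} is a graded, $T^2$-equivariant symplectomorphism $f:X\to X^\dagger$ which preserves $\mu$, and whose induced homeomorphism $h$ of $K/T^2=\C^\times$ is isotopic, relative to $\{a,b\}$, to a half twist about $\gamma_0$. For a curve $\gamma$, write $L_\gamma'$ for the Lagrangian over $\gamma$ in $X^\dagger$. The \emph{A-flop} of $L_\gamma$ is
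\[
L_\gamma^\dagger=L_{h^{-1}(\gamma)}=f^{-1}(L'_\gamma).
\]
\end{defn}

This is the operation of \cite[\S4.3]{FHLY}. We prove Theorem \ref{thm:main}(2) for every flop map. For completeness we first construct one, using the standard fact that parallel transport preserves moment maps (cf.\ \cite[\S3.1]{KS}).

\begin{lemma}\label{lem:transport}
Let $(a_s,b_s)$, $s\in[0,1]$, be a smooth path of pairs of distinct points of $\C^\times$. There is a smooth family of equivariant symplectomorphisms $f_s:X_{a_0,b_0}\to X_{a_s,b_s}$ preserving $\mu$, with $f_0=\mathrm{id}$.
\end{lemma}

\begin{proof}
Put back the divisor $z=0$, and use symplectic parallel transport for the map $(z-u_1v_1,\,z-u_2v_2):\C^5\to\C^2$. Its velocity is the shortest lift of $(\dot a_s,\dot b_s)$. This is bounded, because at every point of the fiber one of $|u_1v_1|$, $|u_2v_2|$ is at least $|a_s-b_s|/2$.

Along the symplectic hypersurface $z=0$, the $dz$-component of the velocity is $T^2$-invariant, hence a function of $\mu$. Cancel it by adding the fiberwise Hamiltonian vector field of $\chi(|z|)\operatorname{Re}(c_s(\mu)z)$. Here $\chi$ is a compactly supported cutoff equal to $1$ near $0$, and $c_s$ is a suitable complex-valued function. The correction is equivariant, preserves $\mu$, and has compact support on each level set of $\mu$. The corrected flow therefore exists for all $s$ and preserves $z=0$.
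\end{proof}

Now let $a_s$ and $b_s$ change places by a half turn in a thin neighborhood of $\gamma_0$. The maps $f_s$ induce an isotopy of $\C^\times$ which follows $a_s$ and $b_s$, and the volume forms on $X_{a_s,b_s}$ carry the grading along. So $f_1$ is a flop map.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Part (1), applied to $X^\dagger$, gives a geometric stability condition $\sigma'$ on the category $D^b\cF'$ generated by any two consecutive spheres $S_k'$. We claim that the equivalence of Fukaya categories induced by $f$ takes $D^b\cF$ onto $D^b\cF'$.

The lifts of $\gamma_0$ to the $w$-plane are the rungs of a ladder. The segments $\gamma_1$ and $\gamma_{-1}$ lift to the two diagonals between consecutive rungs. Giving every rung a half turn drags one diagonal onto the other. So, up to isotopy of arcs, $h$ preserves $\gamma_0$ and takes $\gamma_{-\epsilon}$ to $\gamma_\epsilon$, where $\epsilon=\pm1$ is the direction of the twist. An isotopy of arcs lifts to a Lagrangian isotopy of spheres, which is Hamiltonian because $H^1(S^3)=0$. Hence $f(S_0)$ and $f(S_{-\epsilon})$ are isomorphic to shifts of $S_0'$ and $S_\epsilon'$. Both pairs are consecutive, and the claim follows.

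Pull back $\sigma'$ by $f$. The result is a stability condition on $D^b\cF$. The special Lagrangians of part (1) lie over the same curves in $X$ and in $X^\dagger$, so its stable objects are the $f^{-1}(L'_\gamma)=L_\gamma^\dagger$ with $L_\gamma\in\cS$. They are special for $f^*\Omega_{X^\dagger}$, with central charges
\[
\int_{L_\gamma^\dagger}f^*\Omega_{X^\dagger}=4\pi^2\int_\gamma dw=Z(L_\gamma).
\]
This stability condition is therefore $(Z^\dagger,\cS^\dagger)$, and it is geometric.
\end{proof}

\begin{remark}\label{rem:wall}
Suppose that $|a|=|b|$. Let $\cF$ be generated by the spheres over the two arcs into which $a$ and $b$ cut the circle $|z|=|a|$. With the counterclockwise orientation both spheres have phase $\frac12$. They meet in the critical circles with $\vartheta=\pi$, so by \eqref{eq:deg} the morphisms between them lie in degrees $1$ and $2$. Lemma \ref{lem:heart} and (B1) give a geometric stability condition. The two spheres are the simple objects of its heart and have equal phase, so they are the only stable objects up to shift. Moving $b$ off the circle by Lemma \ref{lem:transport} turns them into a consecutive pair $S_0,S_1$. Hence the claim in the last proof still holds, and the flop is again geometric.
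\end{remark}

\end{document}
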